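\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,textwidth=6.05in,textheight=8.60in,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Her}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Sharp Exchange Inequality for Two Orbitals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove that the Coulomb exchange energy of two orthonormal functions in $\R^3$ is at most $C_1\int\rho^{4/3}$, where $C_1=1.0918\ldots$ is the optimal constant for one function, and we determine all cases of equality. This settles the first open case of a conjecture of Perdew, Ruzsinszky, Sun and Burke. The main tool is a polarization of matrix-valued potentials. For the quadratic kernel we obtain the sharp bound for any number of functions. The Coulomb problem for three or more functions remains open.
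\end{abstract}
\maketitle

\section{Introduction and the main result}

Let $u_1,\dots,u_N$ be orthonormal in $L^2(\R^3;\C)$, and put $\gamma(x,y)=\sum_ju_j(x)\overline{u_j(y)}$ and $\rho(x)=\gamma(x,x)$. We assume $\rho\in L^{4/3}$. Up to its sign, the exchange energy of the Slater determinant formed by these orbitals is
\begin{equation}\label{eq:X}
 X(u_1,\dots,u_N)=\frac12\iint\frac{\abs{\gamma(x,y)}^2}{\abs{x-y}}\dd x\dd y.
\end{equation}
For $N=1$ the best constant in the bound $X\leq C\int\rho^{4/3}$ is
\begin{equation}\label{eq:C1}
 C_1=\sup\left\{\frac{\frac12\iint s(x)s(y)\abs{x-y}^{-1}\dd x\dd y}{\int s^{4/3}\dd x}:\ 0\leq s\in L^{4/3},\ 0<\int s\dd x\leq1\right\}.
\end{equation}
Gadre, Bartolotti and Handy \cite{GBH} computed $C_1=1.0918\ldots$ from the Lane--Emden equation of index three. Lieb and Oxford \cite[Appendix~A]{LO} proved that the supremum is attained by a compactly supported radial function. We call any maximizer in \eqref{eq:C1} a \emph{Lane--Emden density}. By homogeneity it has integral one.

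Perdew, Ruzsinszky, Sun and Burke \cite{PRSB} conjectured that $X\leq C_1\int\rho^{4/3}$ for every $N$; see also \cite{PS}. Orbitals with disjoint supports, of arbitrary sizes and positions, already attain this constant. The question is whether anything can be gained by letting them overlap.

\begin{theorem}\label{thm:main}
For every orthonormal pair as above,
\begin{equation}\label{eq:main}
 X(u_1,u_2)\leq C_1\int_{\R^3}\rho^{4/3}\dd x.
\end{equation}
Equality holds if and only if the span of $u_1,u_2$ has an orthonormal basis $v_1,v_2$ such that $v_1v_2=0$ almost everywhere and both $\abs{v_1}^2$ and $\abs{v_2}^2$ are Lane--Emden densities.
\end{theorem}

The theorem is a three-dimensional counterpart of the ovals conjecture, which Suragan \cite{Suragan} has recently proved. Benguria and Loss \cite{BL} arrived at that conjecture by asking whether two orthonormal functions can do better than one in the Lieb--Thirring inequality on the line. We now know that on the line no number of functions does better, by the work of Read and Schulz \cite{RS} at exponent one and of OpenAI \cite{OAI} at all exponents between $1/2$ and $3/2$. These proofs depend on the order of the line and on explicit optimizers. Neither is available for \eqref{eq:X}. Moreover, in $\R^3$ the analogous statement for the kinetic energy is false: Frank, Gontier and Lewin \cite{FGL} showed that two functions do strictly better than one.

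The conjectured exchange bound is one of the constraints built into the SCAN density functional \cite{SRP}. To our knowledge it had been proved only for $N=1$. The best published constant for $N\geq2$ is $1.25$, due to Lewin, Lieb and Seiringer \cite{LLS}. The uniform gas gives Dirac's value $0.9305\ldots$. The restriction to determinants matters: for correlated two-particle states the Lieb--Oxford constant is at least $1.234$ \cite[Appendix~B]{LO}. For recent work on that constant at fixed particle number, see \cite{Rosenzweig}.

We do not prove the conjecture for $N\geq3$, and we obtain nothing new on the Lieb--Thirring constants in higher dimensions. Two results below do hold for every $N$. They are the sharp Coulomb bound for radial orbitals (Proposition~\ref{prop:radial}), and the sharp bound in every dimension when the Coulomb kernel is replaced by $-\abs{x-y}^2$ (Theorem~\ref{thm:quadratic}).

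Our approach is to enlarge the problem. The matrix $\sigma(x)=(u_j(x)\overline{u_k(x)})_{j,k}$ has rank at most one, and we drop this restriction. Orbitals can then occupy the same region without interacting, so symmetrization is no longer in conflict with orthogonality. We symmetrize the Coulomb potential of $\sigma$ by a matrix version of polarization (Lemma~\ref{lem:twopoint}). In the resulting radial problem we diagonalize the cumulative mass matrix used in \cite{RS}. The Lane--Emden density enters only through the definition \eqref{eq:C1}. The cases of equality follow from a conservation law, and Section~\ref{sec:more} shows where the method stops.

\section{A two-point lemma}\label{sec:lemma}

Let $\Her_N$ be the space of Hermitian $N\times N$ matrices. We write $\norm M^2=\Tr M^2$ and $\abs M=(M^2)^{1/2}$. If $M=\sum_i m_iP_i$ and $M'=\sum_j m_j'P_j'$ are spectral decompositions, then $\norm{M-M'}^2=\sum_{i,j}(m_i-m_j')^2\Tr P_iP_j'$ and $\Tr P_iP_j'\geq0$. This gives the well-known bound (cf. \cite{AY})
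\begin{equation}\label{eq:lip}
 \bigl\lVert\,\abs M-\abs{M'}\,\bigr\rVert\leq\norm{M-M'}.
\end{equation}

For $f\in C^2(\R)$, let $f'[a,b]=(f'(a)-f'(b))/(a-b)$, with $f'[a,a]=f''(a)$. The function $M\mapsto\Tr f(M)$ is of class $C^2$. In an eigenbasis of $M$, with eigenvalues $m_i$,
\begin{equation}\label{eq:hessian}
 \partial_s\partial_t\Tr f(M+sP+tQ)\big|_{s=t=0}=\sum_{i,j}f'[m_i,m_j]P_{ij}Q_{ji},\quad P,Q\in\Her_N.
\end{equation}
For polynomials this is a direct computation, and the general case follows by approximation in $C^2$ on compact intervals.

\begin{lemma}\label{lem:twopoint}
Let $f\in C^2(\R)$ and assume that $f''$ is convex. Then for all $A,B\in\Her_2$,
\begin{equation}\label{eq:tw}
 \Tr f(A+\abs B)+\Tr f(A-\abs B)\geq\Tr f(A+B)+\Tr f(A-B).
\end{equation}
If $f$ is a positive multiple of $t_+^4$, the inequality is strict whenever $B$ has eigenvalues of both signs, $A+B$ has a positive eigenvalue, and $AB\ne BA$.
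\end{lemma}

\begin{proof}
The two sides coincide when $B$ is semidefinite. Otherwise $B=bP-cQ$, where $b,c>0$ and $P$, $Q=I-P$ are projections of rank one. Put $h(s,t)=\Tr f(A+sP+tQ)$. The left side of \eqref{eq:tw} minus the right side equals
\begin{equation}\label{eq:rectangle}
 h(b,c)+h(-b,-c)-h(b,-c)-h(-b,c)=\int_{-b}^b\int_{-c}^c\partial_s\partial_th\dd t\dd s.
\end{equation}
Fix $(s,t)$ and use an eigenbasis of $M=A+sP+tQ$, with eigenvalues $m_1\geq m_2$. With $\theta=P_{11}\in[0,1]$ we have
\[
 Q_{22}=\theta,\quad P_{22}=Q_{11}=1-\theta,\quad P_{12}Q_{21}=P_{21}Q_{12}=-\theta(1-\theta).
\]
Hence \eqref{eq:hessian} gives
\begin{equation}\label{eq:mixed}
 \partial_s\partial_th=\theta(1-\theta)\bigl(f''(m_1)+f''(m_2)-2f'[m_1,m_2]\bigr).
\end{equation}
The number $f'[m_1,m_2]$ is the mean value of $f''$ on $[m_2,m_1]$. By convexity it is at most the average of the two endpoint values. Thus \eqref{eq:mixed} is nonnegative, which proves \eqref{eq:tw}.

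For the last assertion consider the corner $(s,t)=(b,-c)$, where $M=A+B$. Since $AB\ne BA$, the matrix $M$ does not commute with $P$. Therefore $0<\theta<1$ and $m_1>m_2$. Also $m_1>0$, so $t_+^2$ is not affine on $[m_2,m_1]$. The continuous integrand in \eqref{eq:rectangle} is consequently positive at this corner.
\end{proof}

\section{The matrix problem and its polarization}\label{sec:polar}

Call a measurable $\sigma\colon\R^3\to\Her_N$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \sigma\geq0,\quad \int\sigma\dd x\leq I,\quad \sigma\in L^{4/3}.
\end{equation}
Set
\[
 D(\sigma)=\frac12\iint\frac{\Tr\sigma(x)\sigma(y)}{\abs{x-y}}\dd x\dd y,\quad
 S(\sigma)=C_1\int\Tr\sigma^{4/3}\dd x.
\]
The integrand of $D$ is nonnegative. For $N=1$, the inequality $D\leq S$ is the definition of $C_1$. If $u=(u_1,\dots,u_N)^\top$ has orthonormal components and $\sigma=uu^*$, then
\begin{equation}\label{eq:rankone}
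 \int\sigma\dd x=I,\quad D(\sigma)=X(u_1,\dots,u_N),\quad \Tr\sigma^{4/3}=\rho^{4/3}.
\end{equation}
We will prove the following stronger form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:matrix}
Every admissible $\sigma\colon\R^3\to\Her_2$ satisfies $D(\sigma)\leq S(\sigma)$. Equality holds precisely when $\sigma=\operatorname{diag}(s_1,s_2)$ in a constant orthonormal basis, with each $s_k$ either zero or a Lane--Emden density.
\end{theorem}

This section establishes the inequality. The equality cases are treated in Section~\ref{sec:rigidity}.

\subsection*{Radial densities}

The following argument works for matrices of any size.

\begin{proposition}\label{prop:radial}
If $\sigma\colon\R^3\to\Her_N$ is admissible and radial, then $D(\sigma)\leq S(\sigma)$.
\end{proposition}

\begin{proof}
Let $F(r)=\int_{\abs x<r}\sigma\dd x$, and let $m_1(r)\geq\dots\geq m_N(r)$ be its eigenvalues. Since $F$ increases from zero and $F\leq I$, the functions $m_k$ are nondecreasing with values in $[0,1]$. Lidskii's theorem \cite[Theorem~III.4.1]{Bhatia} gives
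\[
 \sum_k\abs{m_k(r')-m_k(r)}^{4/3}\leq\Tr\abs{F(r')-F(r)}^{4/3}.
\]
Thus each $m_k$ is absolutely continuous, and $\sum_k(m_k')^{4/3}\leq\Tr(F')^{4/3}$ almost everywhere. The scalar densities $s_k(x)=m_k'(\abs x)/(4\pi\abs x^2)$ are therefore admissible, and $\sum_kS(s_k)\leq S(\sigma)$.

By Newton's theorem, the spherical average of $\abs{x-y}^{-1}$ is $\int_{\max\{\abs x,\abs y\}}^\infty r^{-2}\dd r$. Applying this to $\sigma$ and to each $s_k$, we obtain
\[
 D(\sigma)=\frac12\int_0^\infty\frac{\Tr F(r)^2}{r^2}\dd r=\sum_kD(s_k)\leq\sum_kS(s_k)\leq S(\sigma).\qedhere
\]
\end{proof}

\subsection*{The dual functional}

Let $\dot H^1$ be the space of $\phi\in L^6(\R^3;\Her_N)$ for which
\[
 \E(\phi)=\frac1{8\pi}\int\sum_{k=1}^3\norm{\partial_k\phi}^2\dd x
\]
is finite. An admissible $\sigma$ belongs to $L^{6/5}$. Its potential $\phi_\sigma=\sigma*\abs x^{-1}$ lies in $\dot H^1$ and solves $-\Delta\phi_\sigma=4\pi\sigma$. We have $\E(\phi_\sigma)=D(\sigma)$ and $\int\Tr\sigma\phi_\sigma=2D(\sigma)$. Completing the square gives
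\begin{equation}\label{eq:square}
 \int\Tr\sigma\phi\dd x-\E(\phi)=D(\sigma)-\E(\phi-\phi_\sigma),\quad\phi\in\dot H^1.
\end{equation}

From now until the end of Section~\ref{sec:rigidity},
\[
 f(t)=\sup_{s\geq0}\,(st-C_1s^{4/3})=\frac{27}{256C_1^3}\,t_+^4.
\]
This function is nondecreasing and convex, and $f''$ is convex. For $w,\sigma\in\Her_N$ with $\sigma\geq0$,
\begin{equation}\label{eq:young}
 \Tr(\sigma w-C_1\sigma^{4/3})\leq\Tr f(w),
\end{equation}
with equality only for $\sigma=f'(w)$. To see this, use an eigenbasis of $w$ and Jensen's inequality $\Tr\sigma^{4/3}\geq\sum_i\sigma_{ii}^{4/3}$, which is strict unless $\sigma$ is diagonal.

Let $G$ be either $\R^3$ or a ball centered at the origin. For $\phi\in L^4(G;\Her_N)$ and a constant matrix $\mu\geq0$, define
\[
 \Lambda_G(\phi,\mu)=\Tr\mu+\int_G\Tr f(\phi-\mu)\dd x,\quad
 J_G(\phi)=\min_{\mu\geq0}\Lambda_G(\phi,\mu).
\]
Since $0\leq\Tr f(\phi-\mu)\leq\Tr f(\phi)$, the function $\Lambda_G(\phi,\cdot)$ is finite and continuous. It is at least $\Tr\mu$, so the minimum exists.

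\begin{lemma}\label{lem:dual}
If $\sigma$ is admissible and vanishes outside $G$, then
\begin{equation}\label{eq:dual}
 \int_G\Tr\sigma\phi\dd x-S(\sigma)\leq J_G(\phi).
\end{equation}
Let $\mu$ be any minimizer of $\Lambda_G(\phi,\cdot)$. Then $\mathbf1_Gf'(\phi-\mu)$ is admissible, and it is the only such $\sigma$ giving equality.
\end{lemma}

\begin{proof}
Put $w=\phi-\mu$. By \eqref{eq:young} and \eqref{eq:admissible},
\[
 \int_G\Tr\sigma\phi\dd x-S(\sigma)\leq\int_G\Tr f(w)\dd x+\int_G\Tr\mu\sigma\dd x\leq J_G(\phi).
\]
Equality forces $\sigma=f'(w)$ almost everywhere in $G$.

Now let $\sigma=\mathbf1_Gf'(w)$, which belongs to $L^{4/3}$. For $\nu\geq0$, the quotients $t^{-1}(\Tr f(w)-\Tr f(w-t\nu))$ are nonnegative. By convexity they increase to $\Tr\nu f'(w)$ as $t\downarrow0$. Comparing $\mu$ with $\mu+t\nu$ and using monotone convergence, we get $\int\Tr\nu\sigma\leq\Tr\nu$. Hence $\int\sigma\leq I$.

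Similarly, $t^{-1}(\Tr f(w+t\mu)-\Tr f(w))$ is nonnegative, is integrable for $t=1$, and decreases to $\Tr\mu f'(w)$ as $t\downarrow0$. Comparing $\mu$ with $(1-t)\mu$ gives $\int\Tr\mu\sigma\geq\Tr\mu$. Both inequalities in the first display are therefore equalities.
\end{proof}

\subsection*{Polarization}

Let $H$ be an open half-space and $x\mapsto\bar x$ the reflection in its boundary. For $\phi\in\dot H^1$ define
\begin{equation}\label{eq:polar}
 A(x)=\frac{\phi(x)+\phi(\bar x)}2,\quad B(x)=\frac{\phi(x)-\phi(\bar x)}2,\quad
 \phi^H=\begin{cases}A+\abs B&\text{in }H,\\ A-\abs B&\text{outside }H.\end{cases}
\end{equation}
For scalars this is the classical two-point rearrangement \cite{BaT,BS}. Trace inequalities in which $B$ is replaced by $\abs B$ were studied by Carlen and Lieb \cite{CL}. The matrix operation \eqref{eq:polar} does not preserve the distribution of the eigenvalues. It is for this reason that we need Lemma~\ref{lem:twopoint}.

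\begin{proposition}\label{prop:polar}
Let $N=2$ and $\phi\in\dot H^1\cap L^4(G)$. If $G$ is a ball, assume that $0\in H$. Then $\phi^H\in\dot H^1\cap L^4(G)$ and
\[
 \E(\phi^H)\leq\E(\phi),\quad \Lambda_G(\phi^H,\mu)\geq\Lambda_G(\phi,\mu)\quad\text{for all }\mu\geq0.
\]
In particular $J_G(\phi^H)\geq J_G(\phi)$.
\end{proposition}

\begin{proof}
The field $B$ is odd under the reflection, so its trace on $\partial H$ vanishes and $\mathbf1_HB\in\dot H^1$. By \eqref{eq:lip}, $\abs{\mathbf1_HB}\in\dot H^1$ and $\E(\abs{\mathbf1_HB})\leq\E(\mathbf1_HB)$. Now $\phi^H$ is the sum of the even field $A$ and the odd extension of $\abs{\mathbf1_HB}$. Even and odd fields are orthogonal for $\E$. Hence
\[
 \E(\phi^H)=\E(A)+2\E(\abs{\mathbf1_HB})\leq\E(A)+\E(B)=\E(\phi).
\]
Integrability in $L^4(G)$ is clear for $G=\R^3$ and follows from $\phi^H\in L^6$ for a ball.

To compare the integrals in $\Lambda_G$, group the points into pairs $x,\bar x$ with $x\in H$. If both lie in $G$, apply Lemma~\ref{lem:twopoint} to $A(x)-\mu$ and $B(x)$. If exactly one lies in $G$, then $G$ is a ball and that point is $x$, because $\abs x<\abs{\bar x}$. In this case $\phi^H(x)-\phi(x)=\abs{B(x)}-B(x)\geq0$, and we use the monotonicity of $\Tr f$.
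\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:matrix}]
By monotone convergence we may assume that $\sigma$ vanishes outside a ball $G$ centered at the origin. Equations \eqref{eq:square} and \eqref{eq:dual} give
\begin{equation}\label{eq:start}
 D(\sigma)-S(\sigma)\leq J_G(\phi_\sigma)-\E(\phi_\sigma).
\end{equation}
Consider the nonempty bounded set
\[
 \mathcal K=\{\phi\in\dot H^1:\ \E(\phi)\leq\E(\phi_\sigma),\ J_G(\phi)\geq J_G(\phi_\sigma)\}.
\]
The embedding $\dot H^1\to L^4(G)$ is compact. The functional $J_G$ is upper semicontinuous on $L^4(G)$, being an infimum of continuous functionals. Thus $\mathcal K$ is weakly compact. As in the scalar theory of polarization, we select $\phi\in\mathcal K$ maximizing the bounded linear functional
\[
 \ell(\phi)=\int e^{-\abs x^2}\Tr\phi(x)\dd x.
\]

If $0\in H$, then $\phi^H\in\mathcal K$ by Proposition~\ref{prop:polar}, and so
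\[
 0\geq\ell(\phi^H)-\ell(\phi)=\int_H\bigl(e^{-\abs x^2}-e^{-\abs{\bar x}^2}\bigr)\Tr\bigl(\abs{B(x)}-B(x)\bigr)\dd x.
\]
The first factor is positive and the second is nonnegative. It follows that $B\geq0$, that is, $\phi(x)\geq\phi(\bar x)$ almost everywhere in $H$. Let $\partial H$ approach a plane through the origin, first from one side and then from the other. The reflected fields converge in $L^6$, and the two limiting inequalities show that $\phi$ is symmetric in that plane. Since the plane is arbitrary, $\phi$ is radial.

Lemma~\ref{lem:dual} now supplies a radial admissible density $\tilde\sigma=\mathbf1_Gf'(\phi-\mu)$ with equality in \eqref{eq:dual}. By \eqref{eq:start}, the definition of $\mathcal K$, \eqref{eq:square} and Proposition~\ref{prop:radial},
\[
 D(\sigma)-S(\sigma)\leq J_G(\phi)-\E(\phi)
 =\int\Tr\tilde\sigma\phi\dd x-\E(\phi)-S(\tilde\sigma)
 \leq D(\tilde\sigma)-S(\tilde\sigma)\leq0.\qedhere
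\]
\end{proof}

\section{Rigidity from the vanishing flux}\label{sec:rigidity}

In this section $N=2$ and $G=\R^3$, and we omit the subscript $G$. Lemma~\ref{lem:dual}, identity \eqref{eq:square} and the inequality just proved imply
\begin{equation}\label{eq:JE}
 J(\phi)\leq\E(\phi)\quad\text{for all }\phi\in\dot H^1\cap L^4.
\end{equation}
We first record what polarization says about an optimizer.

\begin{proposition}\label{prop:optimizer}
Let $\sigma$ be admissible, with $D(\sigma)=S(\sigma)$ and with $\int\sigma$ invertible. Then there is $\mu\geq0$ such that $w=\phi_\sigma-\mu$ is of class $C^2$ and
\begin{equation}\label{eq:EL}
 \sigma=f'(w),\quad -\Delta w=4\pi f'(w),\quad \lim_{\abs x\to\infty}w(x)=-\mu.
\end{equation}
Moreover, if $\sigma(x)\ne0$ and $\Tr w(y)=\Tr w(x)$, then $w(x)$ and $w(y)$ commute.
\end{proposition}

\begin{proof}
Write $\phi=\phi_\sigma$. Since $\sigma\in L^1\cap L^{4/3}$, the Hardy--Littlewood--Sobolev inequality gives $\phi\in L^4\cap L^{12}$. By \eqref{eq:dual} and \eqref{eq:JE},
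\[
 \E(\phi)=D(\sigma)=\int\Tr\sigma\phi\dd x-S(\sigma)\leq J(\phi)\leq\E(\phi).
\]
Thus $J(\phi)=\E(\phi)$. Lemma~\ref{lem:dual} shows that $\sigma=f'(\phi-\mu)$ for every minimizer $\mu$ of $\Lambda(\phi,\cdot)$. In particular $\sigma\in L^4$, so $\phi$ is bounded, H\"older continuous and vanishes at infinity. The map $w\mapsto f'(w)$ is locally Lipschitz. Hence $\sigma$ is H\"older continuous and $\phi\in C^2$. This proves \eqref{eq:EL}.

The minimizer $\mu$ is unique. Indeed, if $\mu'$ is another one, then $\phi-\mu$ and $\phi-\mu'$ have the same positive part $Y$, a constant multiple of $\sigma^{1/3}$. Then $(\phi-\mu)Y=Y^2=(\phi-\mu')Y$, so $(\mu-\mu')\sigma=0$. Integration gives $\mu=\mu'$.

Let $H$ be any open half-space, and let $\mu_H$ minimize $\Lambda(\phi^H,\cdot)$. Proposition~\ref{prop:polar} and \eqref{eq:JE} yield
\[
 J(\phi)\leq\Lambda(\phi,\mu_H)\leq\Lambda(\phi^H,\mu_H)=J(\phi^H)\leq\E(\phi^H)\leq\E(\phi)=J(\phi).
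\]
Therefore $\mu_H=\mu$ and $\Lambda(\phi^H,\mu)=\Lambda(\phi,\mu)$. By continuity, equality holds in \eqref{eq:tw} at every pair $x,\bar x$.

Any two distinct points $x,y$ form such a pair for a suitable $H\ni x$. The matrices in \eqref{eq:tw} are then given by $A+B=w(x)$ and $A-B=w(y)$. If $\Tr w(x)=\Tr w(y)$, then $B$ is traceless, so it either vanishes or has eigenvalues of both signs. If $\sigma(x)\ne0$, then $A+B$ has a positive eigenvalue. The strictness assertion of Lemma~\ref{lem:twopoint} now gives $AB=BA$.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem~\ref{thm:matrix}]
On diagonal densities both $D$ and $S$ are sums over the two entries. Such a density therefore gives equality exactly when each entry is zero or a Lane--Emden density. It remains to show that every optimizer is diagonal in some constant basis. If $\int\sigma$ is singular, this follows from $\sigma\geq0$. Otherwise Proposition~\ref{prop:optimizer} applies.

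Write $w=\tau I+v\cdot\Sigma$, where $\Sigma$ is the vector of Pauli matrices and $v\colon\R^3\to\R^3$. The eigenvalues of $w$ are $\tau\pm\abs v$, and $w(x)$ commutes with $w(y)$ exactly when $v(x)\times v(y)=0$. Equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:pauli}
 -\Delta\tau=2\pi\Tr\sigma,\quad -\Delta v=cv,\quad c=4\pi f'\bigl[\tau+\abs v,\tau-\abs v\bigr].
\end{equation}
The coefficient $c$ is bounded. Also $\tau>\tau_\infty:=-\frac12\Tr\mu$ everywhere, and $\tau\to\tau_\infty$ at infinity. We claim that there is a unit vector $n_0$ such that $n_0\times v=0$ on a nonempty open set.

This is clear if $v$ vanishes on the nonempty open set $\Omega=\{\sigma\ne0\}$. Suppose it does not. Since $\Delta\tau<0$ in $\Omega$, there is a point of $\Omega$ at which both $v$ and $\nabla\tau$ are nonzero. Through this point choose a short $C^1$ curve $x(t)$ in $\Omega$, along which $v$ and $\nabla\tau$ remain nonzero. We parametrize it by an open interval $\mathcal I\subset(\tau_\infty,\infty)$ so that $\tau(x(t))=t$. Put $n(t)=v(x(t))/\abs{v(x(t))}$. By the last assertion of Proposition~\ref{prop:optimizer}, $v$ is parallel to $n(t)$ on the whole level set $\{\tau=t\}$. Thus on the open set $\{\tau\in\mathcal I\}$ we have
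\begin{equation}\label{eq:current}
 v=a\,n(\tau),\quad v\times\partial_kv=a^2\,(n\times n')(\tau)\,\partial_k\tau,
\end{equation}
where $a=v\cdot n(\tau)$ is of class $C^1$.

By \eqref{eq:pauli} this current is conserved:
\[
 \sum_k\partial_k(v\times\partial_kv)=v\times\Delta v=0.
\]
Take $\chi\in C_c(\mathcal I)$ and put $\eta(t)=\int_{-\infty}^t\chi$. The function $\eta(\tau)$ is $C^1$ and has compact support. Testing the conservation law against it and using \eqref{eq:current}, we find
\begin{equation}\label{eq:flux}
 \int\chi(\tau)\,(n\times n')(\tau)\,a^2\abs{\nabla\tau}^2\dd x=0.
\end{equation}
Suppose that $\xi=(n\times n')(t_0)$ is nonzero for some $t_0\in\mathcal I$. Choose $\chi\geq0$ with $\chi(t_0)>0$, supported where $\xi\cdot(n\times n')>0$. The $\xi$-component of the integrand in \eqref{eq:flux} is then nonnegative, and it is positive near $x(t_0)$. This is impossible. Hence $n\times n'=0$, and since $\abs n=1$, the vector $n$ is constant. The claim follows.

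The components of $z=n_0\times v$ solve $-\Delta z=cz$ and vanish on an open set. By unique continuation for the Laplacian with a bounded potential \cite[Section~17.2]{Hormander}, they vanish identically. Thus $w$, and with it $\sigma=f'(w)$, is diagonal in an eigenbasis of $n_0\cdot\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:matrix} to $\sigma=uu^*$ and use \eqref{eq:rankone}. A constant unitary change of basis replaces $u_1,u_2$ by another orthonormal basis $v_1,v_2$ of their span. In that basis the off-diagonal entry of $\sigma$ is $v_1\overline{v_2}$. The diagonal entries $\abs{v_k}^2$ have integral one, so neither is zero.
\end{proof}

The matrix formulation also covers spin. Let $U(x)$ be the matrix whose rows are spinor-valued orbitals $u_j(x)\in\C^2$. Then $\varrho=U^*U$ is the spin density matrix, and the exchange energy is $E_{\mathrm x}=-D(UU^*)$.

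\begin{corollary}\label{cor:spin}
Every two-electron determinant, collinear or not, satisfies
\[
 E_{\mathrm x}\geq-C_1\int\Tr\varrho^{4/3}\dd x.
\]
A collinear determinant with at most two electrons of each spin satisfies
\[
 E_{\mathrm x}\geq-C_1\int\bigl(n_\uparrow^{4/3}+n_\downarrow^{4/3}\bigr)\dd x,
\]
where $n_\uparrow,n_\downarrow$ are the spin densities. In particular, a closed-shell determinant with four electrons and total density $n$ satisfies $E_{\mathrm x}\geq-2^{-1/3}C_1\int n^{4/3}$, where $2^{-1/3}C_1=0.866\ldots$. All three constants are optimal.
\end{corollary}

\begin{proof}
The matrices $UU^*$ and $U^*U$ have the same nonzero eigenvalues, so the first bound is Theorem~\ref{thm:matrix}. In the collinear case the exchange energy is the sum of the contributions of the two spins. For a closed shell, $n_\uparrow=n_\downarrow=n/2$. Disjointly supported Lane--Emden orbitals give equality in each case.
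\end{proof}

\section{More than two orbitals}\label{sec:more}

The proof of $D\leq S$ uses the assumption $N=2$ only in Lemma~\ref{lem:twopoint}. For larger matrices, the sign of \eqref{eq:hessian} on orthogonal projections depends on whether the Loewner matrix $(f'[m_i,m_j])$ is conditionally positive, a property studied in \cite{BhS}. It fails for $f(t)=t_+^4/4$ when $N=3$. Take $A=\operatorname{diag}(1,0,-1)$, and let $P,Q$ be the projections onto the orthonormal vectors $(1,\pm2,\sqrt3)/\sqrt8$. Then $P_{ij}Q_{ji}=\xi_i\xi_j$ with $\xi=(1,-4,3)/8$, and \eqref{eq:hessian} at $M=A$ equals
\[
 3\xi_1^2+2\xi_1\xi_2+\xi_1\xi_3=-\frac1{32}.
\]
Hence \eqref{eq:tw} is false for $B=\varepsilon(P-Q)$ with small $\varepsilon>0$. This limits the method. It is not a counterexample to the conjecture.

There is one kernel for which we can treat every $N$, in every dimension $d\geq1$. For orthonormal $u_1,\dots,u_N\in L^2(\R^d)$ with $\int\abs x^2\rho<\infty$, put
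\[
 W(u_1,\dots,u_N)=\frac12\iint\abs{x-y}^2\abs{\gamma(x,y)}^2\dd x\dd y.
\]
This is the gauge-invariant part of the spread functional of Marzari and Vanderbilt \cite{MV}. For $p>1$ let $p'=p/(p-1)$, and let $s_p(x)=(m-\abs x^2)_+^{1/(p-1)}$, where $m>0$ is chosen so that $\int s_p=1$.

\begin{theorem}\label{thm:quadratic}
Let $d\geq1$ and $1<p\leq3$. For every $N$,
\begin{equation}\label{eq:quadratic}
 W(u_1,\dots,u_N)+\frac1p\int_{\R^d}\rho^p\dd x\geq N\int_{\R^d}\Bigl(\abs x^2s_p+\frac1p\,s_p^p\Bigr)\dd x.
\end{equation}
Equality holds for $N$ translates of $\sqrt{s_p}$ with disjoint supports.
\end{theorem}

Here polarization is replaced by the sharp matrix Lieb--Thirring inequality of Laptev and Weidl \cite{LW}. It states that, for $\nu\geq3/2$ and bounded, compactly supported $V\colon\R\to\Her_N$,
\begin{equation}\label{eq:LW}
 \Tr(-\partial_y^2-V)_-^\nu\leq\frac1{2\pi}\iint\Tr(V(y)-t^2)_+^\nu\dd t\dd y.
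\end{equation}
We combine it with a gauge transformation, as Laptev and Weidl did for magnetic fields.

\begin{proof}
We first show that for $M,Z\in\Her_N$ and $\nu\geq3/2$,
\begin{equation}\label{eq:center}
 \int_\R\Tr\bigl(M-(t-Z)^2\bigr)_+^\nu\dd t\leq\int_\R\Tr(M-t^2)_+^\nu\dd t.
\end{equation}
Take $V(y)=\mathbf1_{(0,L)}(y)e^{-iyZ}Me^{iyZ}$ in \eqref{eq:LW}. The right side of \eqref{eq:LW} is then $L/(2\pi)$ times the right side of \eqref{eq:center}. The operator on the left is unitarily equivalent to $(-i\partial_y-Z)^2-\mathbf1_{(0,L)}M$. By the min-max principle, restricting it to $(0,L)$ with Dirichlet conditions can only decrease the trace.

The Dirichlet form domain has codimension $N$ in the periodic one, and both operators are bounded below by $-\norm M$. Their traces therefore differ by at most $N\norm M^\nu$. The periodic trace is
\[
 \sum_{k\in\mathbb Z}\Tr\bigl(M-(2\pi k/L-Z)^2\bigr)_+^\nu.
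\]
Multiplying by $2\pi/L$ and letting $L\to\infty$ gives \eqref{eq:center}.

Now let $\sigma=uu^*$, $Z_k=\int x_k\sigma\dd x$ and $h(x)=\sum_{k=1}^d(x_k-Z_k)^2$. Since $\int\sigma=I$,
\[
 W=\int\abs x^2\Tr\sigma\dd x-\sum_k\Tr Z_k^2=\int\Tr\sigma h\dd x.
\]
The proof of \eqref{eq:young} also gives $\Tr\sigma(m-h)\leq\frac1p\Tr\sigma^p+\frac1{p'}\Tr(m-h)_+^{p'}$. Because $p'\geq3/2$, we may apply \eqref{eq:center} in the variables $x_1,\dots,x_d$ one after another. Each application removes one of the matrices $Z_k$, and we obtain
\[
 \int\Tr(m-h)_+^{p'}\dd x\leq N\int(m-\abs x^2)_+^{p'}\dd x=N\int s_p^p\dd x.
\]
Consequently
\[
 W+\frac1p\int\rho^p\dd x\geq N\Bigl(m-\frac1{p'}\int s_p^p\dd x\Bigr).
\]
This is \eqref{eq:quadratic}, since $\int(m-\abs x^2)s_p=\int s_p^p$. For disjointly supported orbitals both terms on the left of \eqref{eq:quadratic} are additive, and $W(\sqrt{s_p})=\int\abs x^2s_p$. This proves the last assertion.
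\end{proof}

\end{document}
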